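\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\ring}[1]{\mathbb{Z}_{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf Distributed Source Coding over Abelian Groups:\\ A Short Proof by Reduction to Lossless Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the separate encoding of two correlated memoryless sources under a joint distortion criterion. Krithivasan and Pradhan obtained an inner bound for this problem from nested codes over abelian groups. The hardest part of their proof shows that a random group code, whose codewords are dependent, covers the source. We give a short proof of their theorem in which no such property is needed. Any lossless code for the sum of two auxiliary variables $U$ and $V$ can be turned into a lossy code for the sources $X$ and $Y$, at rates lower by $H(U|X)$ and $H(V|Y)$, by discarding most of its messages at random. The proof is self-contained and rests on the weak law of large numbers, the union bound and a symmetry argument. It covers every finite abelian group, and its rates are never higher than those of the original theorem.
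\end{abstract}

\section{Introduction}

In distributed source coding, two encoders observe correlated sources $X$ and $Y$ and describe them to a common decoder. The Berger-Tung scheme \cite{berger,tung} quantizes the sources to auxiliary variables $U$ and $V$ and conveys both. K\"orner and Marton \cite{km} showed that a decoder which wants only a sum can be served more cheaply, if both encoders use the same linear map. Krithivasan and Pradhan \cite{kp} joined these ideas. They express the reconstruction through a sum $U+V$ in a finite abelian group and convey this sum one cyclic component at a time.

Their proof has three substantial parts. A packing lemma for group codes is proved by solving a convex program. A covering lemma is proved by counting pairs of dependent codewords over $\ring{p^r}$ and applying Suen's inequality. The codes are then nested, and the Markov lemma is used to show that the two quantizer outputs are jointly typical.

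In the present paper, a short version of the packing lemma is the only statement proved about group codes. We start from a lossless code for $U+V$. A decoder that recovers $U+V$ would recover $U$ if it were told $V$. Hence the message of the first encoder retains the randomness that $U$ has given $X$. A small random subset of the messages therefore almost always contains one that is as good as the message actually sent. This observation removes the covering lemma for group codes and the nesting, and the way we apply it removes the Markov lemma.

Prior Work: The decomposition into digits, the addition of syndromes and the rate in Lemma \ref{lem:syn} are taken from \cite{km,kp}. Vinodh et al.\ \cite{vinodh} have already simplified the lossless result over $\ring{p^r}$, and we claim no novelty for that lemma. For lossy coding, later work established covering bounds for further structured ensembles: general abelian group codes \cite{sahebi}, quasi group codes and unions of their shifts \cite{heidari}, and unions of cosets over prime fields \cite{atif}; see also \cite{pps}. Of these, \cite{atif} is closest to our argument. It reaches the rate $H(U+V)-H(U|X)$ over a prime field and analyses the encoders one at a time, through a soft covering lemma for pairwise independent codewords and a sequence of total variation estimates.

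The idea of comparing a code with an ideal system that runs the true test channels is also known. It gives proofs of the Berger-Tung bound without the Markov lemma in \cite{yag,scp,la}, and \cite{yag} in particular starts from a lossless code for the auxiliary variables. Our Lemma \ref{lem:prune} is a form of Shannon's random coding argument \cite{shannon}. Like the analysis of Elkayam and Feder \cite{ef}, it compares a given reproduction with randomly drawn ones. What is new here, to our knowledge, is the reduction itself: correct decoding of the sum already supplies the hypothesis of that lemma, whatever the structure of the code.

Section \ref{sec:prob} states the problem and the theorem of \cite{kp}, and Section \ref{sec:motiv} explains the idea informally. Section \ref{sec:lemmas} states two lemmas, whose proofs are in the appendix. Section \ref{sec:thm} proves the coding theorem. Special cases and an example are in Section \ref{sec:special}, and Section \ref{sec:concl} concludes.

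Throughout, alphabets are finite, logarithms are to base $2$, and $|t|^+=\max(t,0)$. A superscript $n$ denotes a block of $n$ independent copies. Functions of a single letter act on blocks letter by letter.

\section{Problem Definition and Known Results}\label{sec:prob}

Fix a source distribution $P_{XY}$ and a distortion measure $d\colon\mc X\times\mc Y\times\hat{\mc Z}\to[0,d_{\max}]$. For blocks, put $\hat d(x^n,y^n,\hat z^n)=\frac1n\sum_{t} d(x_t,y_t,\hat z_t)$.

\begin{defi}
A triple $(R_1,R_2,D)$ is achievable if, for every $\epsilon>0$ and all large $n$, there are encoders $f_1$ on $\mc X^n$ and $f_2$ on $\mc Y^n$ and a decoder $g$ such that $f_j$ takes at most $2^{n(R_j+\epsilon)}$ values and
\[
\E\,\hat d\big(X^n,Y^n,g(f_1(X^n),f_2(Y^n))\big)\le D+\epsilon .
\]
\end{defi}

The set of achievable triples is closed by definition and convex by time sharing.

For $W$ with values in $\ring{p^r}$, where $p$ is prime, write $[W]_i=W \bmod p^i$. For any $S$ jointly distributed with $W$, define
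\begin{equation}\label{eq:C}
C(W|S)=\max_{0\le i<r}\ \frac{r}{r-i}\,\big(H(W|S)-H([W]_i|S)\big).
\end{equation}

\begin{defi}\label{def:conf}
A configuration consists of a group $A=\ring{p_1^{r_1}}\oplus\dots\oplus\ring{p_k^{r_k}}$ with the $p_b$ prime, two $A$-valued variables $U,V$ with $P_{XYUV}=P_{XY}P_{U|X}P_{V|Y}$, and a map $G\colon A\to\hat{\mc Z}$. Put $Z=U+V$. The components $U_b,V_b,Z_b$ are called digits, and $Z_{<b}=(Z_1,\dots,Z_{b-1})$. Define
\[
\rho_1=\sum_{b=1}^k\min\{C(Z_b|Z_{<b}),\,C(U_b|Z_{<b})\},\qquad
\rho_2=\sum_{b=1}^k\min\{C(Z_b|Z_{<b}),\,C(V_b|Z_{<b})\}.
\]
\end{defi}

Let $h_{1b}=H(U_b|X,U_{<b})$ and $h_{2b}=H(V_b|Y,V_{<b})$, and put
\[
\sigma_{jb}=\min\big\{h_{jb},\ r_b\,|h_{jb}-\log p_b^{r_b-1}|^+\big\}.
\]
Theorem 1 of \cite{kp} asserts that every point in the convex closure of the triples satisfying
\begin{equation}\label{eq:kp}
R_1\ge\rho_1-\sum_{b=1}^k\sigma_{1b},\qquad
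R_2\ge\rho_2-\sum_{b=1}^k\sigma_{2b},\qquad
D\ge\E\,d(X,Y,G(Z))
\end{equation}
for some configuration is achievable.

We have abbreviated the notation of \cite{kp} as follows. There, auxiliary variables on arbitrary alphabets are mapped into a group so that the optimal reconstruction is a function of the sum of their images. Our $U,V$ are these images, written $\tilde U,\tilde V$ in \cite{kp}, and our $G$ is that function. We number the digits in the order in which they are encoded, which absorbs the permutation $\pi_A$.\footnote{As in the text and the proof in \cite{kp}, the conditioning set $\Pi_A(b)$ consists of the digits encoded before stage $b$. The formula given for this set in \cite{kp} has $\pi_A$ in place of $\pi_A^{-1}$.} The first rate in \eqref{eq:kp} is then $\sum_b\min(R_{1b}^{(1)},R_{1b}^{(2)})$, and likewise for the second. In \cite{kp} the order of $A$ is also bounded and the digits are taken to be non-redundant. We need neither restriction, so every choice allowed there is a configuration here.

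\section{Motivation of the Proof}\label{sec:motiv}

This section is informal and is not used later. Take $A=\ring2$. Suppose each encoder passes its source through its test channel, using private randomness, and sends the syndrome of the result under a common matrix with about $nH(Z)$ rows. The decoder adds the syndromes and recovers $Z^n$. All variables have exactly the intended joint law, so the distortion is correct. The rate $H(Z)$, however, is too high.

The excess is spent on describing the encoder's own randomness. Given $X^n$, the test channel has about $2^{nH(U|X)}$ likely outputs, and almost any of them would do. Their syndromes are essentially distinct, since the syndrome and $V^n$ together determine $U^n$. We may therefore keep a random fraction of about $2^{-nH(U|X)}$ of all syndromes and let the encoder send the best one that remains. The rate falls to $H(Z)-H(U|X)$, and the decoder does not change. The retained syndromes are drawn independently, so no dependent codewords have to be analysed.

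\section{Two Lemmas}\label{sec:lemmas}

The first lemma contains all the algebra that we need.

\begin{lemma}[Syndrome decoding]\label{lem:syn}
Let $W$ take values in $\ring{p^r}$, let $S$ be jointly distributed with $W$, and let $\delta>0$. Put $\ell=\lceil n(C(W|S)+\delta)/\log p^r\rceil$. There are $\ell\times n$ matrices $\Phi$ over $\ring{p^r}$ such that $W^n$ can be decoded from $(\Phi W^n,S^n)$ with error probability tending to $0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:syn}.
\end{proof}

The second lemma says that a random message which is well spread given the source can be replaced by a deterministic message from a short list.

\begin{lemma}[Pruning]\label{lem:prune}
Let $T$ and $M$ be random variables on finite sets $\mc T$ and $\mc M$. Let $\Gamma$ be an event such that
\begin{equation}\label{eq:spread}
P(M=m,\ \Gamma\mid T=t)\le\gamma
\end{equation}
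for all $m$ and all $t$ of positive probability. For every cost $c\colon\mc T\times\mc M\to[0,d_{\max}]$ and every integer $\theta\ge1$, there is a map $f\colon\mc T\to\mc M$ that takes at most $\theta$ values and satisfies
\[
\E\,c(T,f(T))\le\E\,c(T,M)+d_{\max}\left(P(\Gamma^c)+\frac{\gamma|\mc M|}{\theta+1}\right).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:prune}.
\end{proof}

\section{The Coding Theorem}\label{sec:thm}

\begin{thm}\label{thm:main}
For every configuration, each triple satisfying
\[
R_1\ge\rho_1-H(U|X),\qquad R_2\ge\rho_2-H(V|Y),\qquad D\ge\E\,d(X,Y,G(Z))
\]
is achievable.
\end{thm}

\begin{proof}
Fix $\delta>0$, and let $(X^n,Y^n,U^n,V^n)$ be i.i.d.\ with law $P_{XYUV}$. All limits are as $n\to\infty$.

\medskip\noindent\emph{Step 1: a lossless code for the sum.}
For each $b$, apply Lemma \ref{lem:syn} with $S=Z_{<b}$ and with $W=Z_b$, $U_b$ and $V_b$ in turn. Call the resulting matrices $\Phi_b$, $\Phi_b'$ and $\Phi_b''$. The message $M_1=\phi_1(U^n)$ lists, for each $b$, the shorter of $\Phi_bU_b^n$ and $\Phi'_bU_b^n$. The message $M_2=\phi_2(V^n)$ lists the shorter of $\Phi_bV_b^n$ and $\Phi''_bV_b^n$. The message sets thus satisfy $\frac1n\log|\mc M_j|\to\rho_j+k\delta$.

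Suppose the decoder has found $Z_{<b}^n$. Either it has received $\Phi_bU_b^n$, or it decodes $U_b^n$ from $(\Phi_b'U_b^n,Z_{<b}^n)$ and computes $\Phi_bU_b^n$. It obtains $\Phi_bV_b^n$ in the same way. It adds the two to get $\Phi_bZ_b^n$ and decodes $Z_b^n$. By induction on $b$, it makes no error unless one of the $3k$ decoders given by Lemma \ref{lem:syn} fails on its true input. By the union bound, its output $\psi(M_1,M_2)\in A^n$ equals $Z^n$ with probability tending to $1$.

\medskip\noindent\emph{Step 2: the messages are well spread.}
Put $\gamma_1=2^{-n(H(U|X)-\delta)}$ and
\[
\Gamma_1=\big\{\psi(M_1,M_2)=Z^n\ \text{ and }\ P^n_{U|X}(U^n|X^n)\le\gamma_1\big\}.
\]
By Step 1 and the weak law of large numbers, $P(\Gamma_1)\to1$. Condition on $X^n=x^n$ and $V^n=v^n$. By the Markov chain, $U^n$ then has law $P^n_{U|X}(\cdot|x^n)$. The event $\{M_1=m\}\cap\Gamma_1$ forces $U^n$ to be the single sequence
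\[
\psi(m,\phi_2(v^n))-v^n,
\]
and it can occur only if this sequence has probability at most $\gamma_1$. Averaging over $v^n$ gives
\begin{equation}\label{eq:key}
P(M_1=m,\ \Gamma_1\mid X^n=x^n)\le\gamma_1 .
\end{equation}
The same holds for $M_2$ and $Y^n$, with $\gamma_2=2^{-n(H(V|Y)-\delta)}$ and the corresponding event $\Gamma_2$.

\medskip\noindent\emph{Step 3: pruning the encoders in turn.}
Put $\theta_j=\lfloor n\gamma_j|\mc M_j|\rfloor$. Summing \eqref{eq:key} over $m$ and averaging over $x^n$ shows that $\gamma_j|\mc M_j|\ge P(\Gamma_j)$, so $\theta_j\ge1$ for large $n$. With this list size, Lemma \ref{lem:prune} increases any expected cost by at most $d_{\max}(P(\Gamma_j^c)+1/n)=o(1)$.

Take the decoder $g(m_1,m_2)=G(\psi(m_1,m_2))$. For random messages $N_1,N_2$, write
\[
\Delta(N_1,N_2)=\E\,\hat d(X^n,Y^n,g(N_1,N_2)).
\]
By Step 1, $\Delta(M_1,M_2)\le D+o(1)$. Apply Lemma \ref{lem:prune} to $(X^n,M_1)$ with the cost
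\[
c_1(x^n,m)=\E\big[\hat d(x^n,Y^n,g(m,M_2))\mid X^n=x^n\big],
\]
obtaining $f_1$. Then apply it to $(Y^n,M_2)$ with the cost
\[
c_2(y^n,m)=\E\big[\hat d(X^n,y^n,g(f_1(X^n),m))\mid Y^n=y^n\big],
\]
obtaining $f_2$. (Costs at blocks of probability zero are set to $0$.) Given $X^n$, both $M_1$ and $f_1(X^n)$ are independent of $(Y^n,M_2)$. Given $Y^n$, both $M_2$ and $f_2(Y^n)$ are independent of $X^n$. The expected costs are therefore the corresponding distortions, and the two applications of the lemma read
\begin{align*}
\Delta(f_1(X^n),M_2)&\le\Delta(M_1,M_2)+o(1),\\
\Delta(f_1(X^n),f_2(Y^n))&\le\Delta(f_1(X^n),M_2)+o(1).
\end{align*}
So the deterministic code $(f_1,f_2,g)$ has distortion at most $D+o(1)$. The encoder $f_j$ takes at most $\theta_j$ values, and $\frac1n\log\theta_j\le R_j+(k+1)\delta+o(1)$. Since $\delta$ was arbitrary, the triple is achievable.
\end{proof}

\begin{cor}[Theorem 1 of \cite{kp}]
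Every point in the convex closure of the triples satisfying \eqref{eq:kp} for some configuration is achievable.
\end{cor}
\begin{proof}
By the chain rule, $\sum_b\sigma_{1b}\le\sum_bh_{1b}=H(U|X)$ and $\sum_b\sigma_{2b}\le\sum_b h_{2b}=H(V|Y)$. Hence \eqref{eq:kp} implies the conditions of Theorem \ref{thm:main}. The achievable set is closed and convex.
\end{proof}

\noindent\textbf{Remark 1}: Steps 2 and 3 use only the rates and the error probability of the code from Step 1. Any lossless code for $U+V$ with rates $(\rho_1',\rho_2')$ therefore gives a lossy code with rates $(\rho_1'-H(U|X),\,\rho_2'-H(V|Y))$.

\medskip\noindent\textbf{Remark 2}: Theorem 1 of \cite{kp} is a statement about achievable triples and places no condition on the encoders. Ours send syndromes from a list that need not be a subgroup. We do not reprove the separate statements in \cite{kp} on the performance of group codes as quantizers, which the theorem turns out not to need.

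\section{Special Cases and an Example}\label{sec:special}

\subsection{The K\"orner-Marton and Berger-Tung Rates}

Over a group of prime order, $C(W|S)=H(W|S)$. For binary sources with $U=X$ and $V=Y$, Theorem \ref{thm:main} gives the rates $\min\{H(Z),H(X)\}$ and $\min\{H(Z),H(Y)\}$ for the modulo-$2$ sum, which include those of \cite{km}.

Next let $U'-X-Y-V'$ be any auxiliary variables, labelled by elements of $\ring q$ for a large prime $q$. Take $A=\ring q\oplus\ring q$, $U=(U',0)$ and $V=(0,V')$. Then $\rho_1=H(U')$ and $\rho_2=H(V'|U')$, and the rates are $I(X;U')$ and $I(Y;V'|U')$. This is one corner of the Berger-Tung region. Reversing the order of the digits gives the other.

\subsection{A Quaternary Example}

Since $0\le h_{jb}\le\log p_b^{r_b}$, the rate saved on digit $b$ relative to \eqref{eq:kp} is
\[
h_{jb}-\sigma_{jb}=\min\big\{h_{jb},\ (r_b-1)(\log p_b^{r_b}-h_{jb})\big\}.
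\]
It vanishes when $r_b=1$. It is positive when $r_b\ge2$ and $0<h_{jb}<\log p_b^{r_b}$.

For instance, let $X,N,Q_1,Q_2$ be independent on $\ring4$, with $X$ uniform and $0<H(Q_j)\le1$. Put $Y=N-X$, $U=X+Q_1$ and $V=Y+Q_2$. Then $Z=N+Q_1+Q_2$, and $\rho_j=\max\{H(Z),2H(Z|[Z]_1)\}$. Here $\sigma_{j1}=0$, so \eqref{eq:kp} gives the rate $\rho_j$, while Theorem \ref{thm:main} gives $\rho_j-H(Q_j)$. This comparison is for a fixed configuration. We do not claim that the inclusion remains strict after taking the union over all configurations.

\section{Conclusion}\label{sec:concl}

The inner bound of Krithivasan and Pradhan follows from its lossless case. Group structure is needed to add syndromes and decode their sum. Quantization is handled by a random list of messages, and the list can be short because the lossless code decodes correctly.

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:syn}}\label{app:syn}

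Put $\eta=\delta/(2r)$ and $a_i=H(W|[W]_i,S)=H(W|S)-H([W]_i|S)$. Call $w^n$ \emph{likely} given $s^n$ if
\[
\prod_{t=1}^nP_{W|[W]_i,S}\big(w_t\mid[w_t]_i,s_t\big)\ge2^{-n(a_i+\eta)}\qquad\text{for all }0\le i<r,
\]
where probabilities conditioned on null events are taken to be $0$. By the weak law of large numbers, $W^n$ is likely given $S^n$ with probability tending to $1$. For fixed $s^n$, the $i$th product sums to at most $1$ over each class of sequences congruent modulo $p^i$. Such a class therefore contains at most $2^{n(a_i+\eta)}$ likely sequences.

Draw $\Phi$ uniformly at random, independently of $(W^n,S^n)$. The decoder outputs a likely sequence with the observed syndrome, and outputs $0^n$ if there is none. If the true sequence $w^n$ is likely, an error requires a likely $\tilde w^n\ne w^n$ with $\Phi(\tilde w^n-w^n)=0$.

Given such a candidate $\tilde w^n$, let $i<r$ be the largest integer with $\tilde w^n\equiv w^n\pmod{p^i}$. The inner product with $\tilde w^n-w^n$ is a homomorphism from $\ring{p^r}^n$ onto $p^i\ring{p^r}$. It therefore maps the rows of $\Phi$ to independent uniform elements of a group of order $p^{r-i}$. By the choice of $\ell$ and by \eqref{eq:C},
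\[
P\big(\Phi(\tilde w^n-w^n)=0\big)=p^{-(r-i)\ell}\le2^{-n\frac{r-i}{r}(C(W|S)+\delta)}\le2^{-n(a_i+2\eta)}.
\]
There are at most $2^{n(a_i+\eta)}$ candidates for each $i$, so the union bound gives an error probability of at most $r2^{-n\eta}$. The error probability averaged over $\Phi$ thus tends to $0$, and for each $n$ some matrix does at least as well as the average. \qed

\section{Proof of Lemma \ref{lem:prune}}\label{app:prune}

Draw $\theta$ messages independently and uniformly from $\mc M$. Let $f(t)$ be one of them with the least cost $c(t,\cdot)$, and let
\[
B(t)=\{m\in\mc M: c(t,m)<c(t,f(t))\}.
\]
One further uniform draw falls in $B(t)$ exactly when it is strictly the cheapest of all $\theta+1$ draws. By symmetry, this has probability at most $1/(\theta+1)$. So for each $t$ the mean of $|B(t)|$ is at most $|\mc M|/(\theta+1)$, and we can fix the $\theta$ messages so that $\sum_tP_T(t)|B(t)|\le|\mc M|/(\theta+1)$. By \eqref{eq:spread},
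\[
P(M\in B(T))\le P(\Gamma^c)+\gamma\sum_tP_T(t)|B(t)|\le P(\Gamma^c)+\frac{\gamma|\mc M|}{\theta+1}.
\]
The difference $c(T,f(T))-c(T,M)$ is at most $d_{\max}$ on the event $\{M\in B(T)\}$ and at most $0$ outside it. Taking expectations proves the lemma. \qed

\end{document}
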